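\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\avg}{avg}
\numberwithin{equation}{section}

\begin{document}
\title{On the singular limit of the Sacks-Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yin showed that the Sacks-Uhlenbeck $\alpha$-flow on a closed surface subconverges to a weak solution of the harmonic map flow as $\alpha\to1$, and asked whether this is Struwe's solution. We prove that the answer is no, for an open set of smooth initial maps from any closed oriented surface into $\CP^2$ with a suitable metric. For these maps Struwe's solution loses a bubble and becomes null-homotopic, while every limit of the $\alpha$-flow recovers the bubble and returns to the initial homotopy class. No symmetry is assumed.
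\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian surface and $(N,g)$ a closed Riemannian manifold. Harmonic maps are the critical points of
\[
E(u)=\int_M e(u),\qquad e(u)=\tfrac12\abs{du}_g^2 .
\]
Eells and Sampson \cite{ES} proposed to find one in a given homotopy class by following the harmonic map flow $\partial_tu=\tau(u)$. On a surface, Struwe \cite{St} constructed a global weak solution $\hat u$ with nonincreasing energy. It is smooth except at finitely many points, where it discards harmonic spheres. Such singularities occur \cite{CDY}, and they can change the homotopy class. Struwe's solution is the only weak solution whose energy has no large upward jump \cite{Fr,Ru}. Other weak solutions exist, because a discarded sphere may reappear. This \emph{reverse bubbling} was found for corotational maps by Topping \cite{T1} and by Bertsch, Dal Passo and van der Hout \cite{BDV}. Without symmetry, D\'avila, del Pino and Wei \cite{DPW} obtained it as a continuation of the blow-up solutions that they construct.

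It is therefore natural to ask which weak solution is chosen by a regularization that respects the homotopy class. The classical one is the functional of Sacks and Uhlenbeck \cite{SU}, which we normalize as
\[
E_\alpha(u)=\int_Me_\alpha(u),\qquad e_\alpha(u)=\frac{(1+\abs{du}_g^2)^\alpha-1}{2\alpha}\ \ge e(u).
\]
Hong and Yin \cite{HY} introduced the corresponding $\alpha$-flow
\begin{equation}\label{flow}
\partial_tu=\tau(u)+du(\nabla\log a),\qquad a=(1+\abs{du}_g^2)^{\alpha-1}.
\end{equation}
They proved the following in \cite[Theorems 1.1--1.3]{HY}. For $\alpha-1>0$ small and smooth initial data $u_0$, there is a unique global smooth solution $u_\alpha$. Every sequence $\alpha\to1$ has a subsequence along which $u_\alpha$ converges to a weak solution $u$ of the harmonic map flow. Moreover $u=\hat u$ up to the first singular time of $\hat u$. They asked whether $u=\hat u$ for all time.

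We answer this question in the negative, and we show that the failure survives all small perturbations of the initial map.

\begin{thm}\label{main}
There is a metric $g$ on $N=\CP^2$, conformal to the Fubini-Study metric, with the following property. For every $M$ there are $c,T>0$ and a nonempty set $\mathcal U\subset C^\infty(M,N)$ of maps of degree one, open in the topology of $C^0\cap W^{1,2}$, such that for every $u_0\in\mathcal U$:

(i) Struwe's solution $\hat u$ has exactly one singular time $T_0$ in $(0,2T]$. We have $T_0<T$, and $\hat u(t)$ is null-homotopic for $T_0<t\le 2T$.

(ii) The $\alpha$-flow stays away from Struwe's solution:
\[
\liminf_{\alpha\to1}\ \max_{0\le t\le T}\norm{u_\alpha(t)-\hat u(t)}_{L^2(M)}\ge c .
\]

(iii) For every subsequential limit $u$ of $u_\alpha$, there is an open time interval in $(T_0,2T)$ on which $u$ is smooth and $u(t)$ is homotopic to $u_0$.
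\end{thm}

Thus both the loss of the bubble and its return are stable phenomena. In particular, each $u_0\in\mathcal U$ has two weak solutions satisfying $E(u(t))+\int_0^t\norm{\partial_tu}^2\le E(u_0)$, which lie in different homotopy classes during some interval of time. As far as we know, reverse bubbling after a singularity had not been obtained before for an open set of data.

The following picture motivates the construction. Suppose that a small bubble behaves like $q+p/z$ at infinity, and that it sits at a point where the rest of the map has antiholomorphic derivative $b$. To leading order, and up to positive constants, its $\alpha$-energy varies like
\[
-\operatorname{Re}\langle b,p\rangle-(\alpha-1)\log\abs p .
\]
This function has a critical point, with $p$ opposite to $b$ and of size $\alpha-1$. The bubble might rest there indefinitely, and without symmetry this is hard to exclude. We remove the critical point by the choice of target. In our metric the spheres of least area through $q$ form a disc, centred at a complex direction orthogonal to $b$. If $\operatorname{Re}\langle b,p\rangle<0$, then $p$ can always be turned towards the centre of the disc, and this lowers the energy.

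Several ingredients have precedents. Balancing conditions for $\alpha$-harmonic maps appear in \cite{LMM,Sh}, and geodesic necks in \cite{CT,LW}. Conservation laws were used on such necks in \cite{LZ}. Proposition \ref{static}(ii) is in the spirit of Topping's repulsion estimates \cite{T2}. The use of the no-neck theorem to force a singularity goes back at least to \cite{CL}; see also \cite{Zh}.

\begin{rem}
We do not decide whether the limit $u$ depends on the subsequence. Nor do we treat round spheres as targets, where the critical point described above is present.
\end{rem}

Section \ref{sec:target} describes the target and the initial maps, and analyses Struwe's solution. Section \ref{sec:bubble} contains the estimates for maps with one bubble. In Section \ref{sec:limit} we apply them to the $\alpha$-flow and prove Theorem \ref{main}.

\section{The target and the initial maps}\label{sec:target}

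\subsection{The metric}
We identify $[Z]\in\CP^2$ with the Hermitian projection $P=ZZ^*/\abs Z^2$. The inner product $\operatorname{Re}\operatorname{tr}(AB^*)$ induces a Fubini-Study metric $g_0$ in which lines have area $2\pi$. Norms, inner products and $\grad$ refer to $g_0$ unless they carry the subscript $g$, and $\norm\cdot$ is the $L^2(M)$ norm. Put
\[
h(P)=P_{33},\qquad k(P)=P_{11},\qquad \Omega=\{h<1/4\}.
\]
The sets $\{h=0\}$ and $L=\{k=0\}$ are lines. Since $\grad k=PE_{11}+E_{11}P-2PE_{11}P$, with $E_{11}$ the matrix unit,
\begin{equation}\label{hk}
\langle\grad h,\grad k\rangle=-2hk .
\end{equation}
Let $g=w(h)g_0$, where $w$ is smooth and convex, $w=1$ on $[0,1/8]$, and $w>1$ on $(1/8,1]$. Then
\[
\Hess_gh=\Hess_{g_0}h-\frac{w'}{w}\,dh\otimes dh+\frac{w'}{2w}\abs{\grad h}^2g_0 .
\]
We take $w'/w$ so large at $1/4$ that $\Hess_gh$ is positive definite on the tangent spaces of $\partial\Omega$. Then $e^{Ch}$ is $g$-convex near $\partial\Omega$ for large $C$. By the maximum principle, a solution of \eqref{flow} that starts in $\Omega$ remains in $\Omega$.

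\subsection{Two identities}
We use isothermal coordinates, in which the metric of $M$ is $\sigma^2\abs{dx}^2$, and we write $\nabla,\Delta,\partial,\bar\partial$ for the flat operators. For a map $u$ define the matrices
\[
\Psi=\Psi(u)=(\bar\partial u)u,\qquad A=(\partial u)u .
\]
Both map the range of $u$ into its kernel and vanish on its kernel. The map $u$ is holomorphic exactly when $\Psi=0$. Let $J(u)=2(\abs A^2-\abs\Psi^2)$ be the pullback of the K\"ahler form, so that $\int J(u)=2\pi\deg u$. The degree is an integer for all $u\in W^{1,2}(M,N)$, and it classifies continuous maps up to homotopy. As densities with respect to $dx$,
\begin{equation}\label{bog}
e(u)-J(u)=4\abs\Psi^2+\tfrac12(w-1)\abs{\nabla u}^2 .
\end{equation}

Let $\tau_0$ be the tangential part of $\Delta u$. From $\partial u=A+\Psi^*$ and $u^2=u$ we get $\bar\partial u\,\partial u=A^*A+\Psi\Psi^*$ and $u(\partial\bar\partial u)u=-A^*A-\Psi^*\Psi$. Hence
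\begin{equation}\label{dpsi}
\partial\Psi=\tfrac14\tau_0u+[\Psi,\Psi^*].
\end{equation}
We call $f=\tau(u)+du(\nabla\log a)$ the $\alpha$-tension field of $u$. In coordinates,
\begin{equation}\label{tau}
\tau_0=\sigma^2f-\nabla\log a\cdot\nabla u+\frac{w'}{w}\Big(\tfrac12\abs{\nabla u}^2\grad h-\nabla h(u)\cdot\nabla u\Big),
\end{equation}
and
\begin{equation}\label{loga}
\abs{\nabla\log a}\abs{\nabla u}\le C(\alpha-1)\big(\abs{\nabla^2u}+\abs{\nabla u}^2+\abs{\nabla u}\big).
\end{equation}

\begin{lem}\label{lsc}
Let $u_j\rightharpoonup V$ in $W^{1,2}(M,N)$ with $\deg u_j=d$. Then
\[
\liminf E(u_j)\ge E(V)+2\pi\abs{d-\deg V}.
\]
Suppose in addition that $d=1$, $\deg V=0$ and $\limsup E_{\alpha_j}(u_j)\le E(V)+2\pi$ for some $\alpha_j\ge1$. Then $E_{\alpha_j}(u_j)-E(u_j)\to0$, and both $\Psi(u_j)$ and $\sqrt{w-1}\,du_j$ converge strongly in $L^2$.
\end{lem}

\begin{proof}
The densities $e\pm J$ are nonnegative quadratic forms in $du$ with continuous coefficients. Their integrals are therefore weakly lower semicontinuous, which gives the inequality. Under the additional hypothesis $\int(e-J)(u_j)\to\int(e-J)(V)$. So the integral of each term in \eqref{bog} converges, and weak convergence becomes strong.
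\end{proof}

We shall use the small energy estimate of \cite{SU}, in the form of \cite[Lemma 4.1]{HY}. There is $\varepsilon_0>0$ such that, if $\alpha-1$ is small and $E(u;B_{2r})\le\varepsilon_0$, then
\begin{equation}\label{eps}
\norm{\nabla^2u}_{L^2(B_r)}+\norm{\nabla u}^2_{L^4(B_r)}\le C\big(r^{-1}\norm{\nabla u}_{L^2(B_{2r})}+\norm f_{L^2(B_{2r})}\big).
\end{equation}

\subsection{The initial maps}
Fix $x_0\in M$ and a cut-off function $\zeta_0$ of small support which equals one near $x_0$. We claim that there are $T\in(0,1)$ and a smooth harmonic map flow $v:M\times[0,3T]\to L\cap\Omega$ with the following properties, where $v_0=v(0)$ and $K_0=\max_t\norm{\partial_tv}_g$.
\begin{enumerate}
\item[(V1)] $h(v_0(x_0))>1/8$, while $h(v)<1/8$ on $M\times[T/2,T]$.
\item[(V2)] $\Psi(v)\ne0$ on $\operatorname{supp}\zeta_0\times[0,T]$, and $\int\zeta_0e(v(t))\le1$ for $t\le T$.
\item[(V3)] $K_0^2T+2K_0T\norm{d\zeta_0}_\infty(E(v_0)+2\pi)^{1/2}\le1$.
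\end{enumerate}
The line $L$ is totally geodesic for $g$, being a component of the fixed set of an isometry. The function $h$ is convex on the disc $L\cap\{h\le1/8\}$. Choose a smooth map into this disc which sends $x_0$ to the boundary and has nonzero differential there. This differential has rank one, so $\Psi\ne0$ at $x_0$. By the strong maximum principle, the flow of this map has $h<1/8$ at positive times. Take first the support of $\zeta_0$ and then $T$ so small that (V2) and (V3) hold with strict inequalities. A small perturbation of the initial map inside $L$ then gives (V1). Since $L\cap\Omega$ is a disc, $\deg v(t)=0$.

Let $\mathcal U_\varepsilon$ be the set of smooth maps $u_0:M\to\Omega$ of degree one with
\[
\norm{u_0-v_0}<\varepsilon,\qquad E(u_0)<E(v_0)+2\pi+\varepsilon,\qquad E(u_0;B_\varepsilon(x_0))>2\pi-\varepsilon .
\]
This set is open in $C^0\cap W^{1,2}$. To see that it is nonempty, make $v_0$ constant on a tiny disc about $x_0$. Inside this disc insert a concentrated, almost conformal parametrization of the line $\{h=0\}$. Join it to $v_0(x_0)$ by a path in $\Omega$, traversed on an annulus of large modulus. The modifications cost arbitrarily little energy beyond $2\pi$.

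\begin{lem}\label{struwe}
Let $\eta>0$. If $\varepsilon$ is small and $u_0\in\mathcal U_\varepsilon$, then $\hat u$ has exactly one singular time $T_0$ in $(0,2T]$, and $T_0\le\varepsilon$. The energy drops by at most $2\pi+\eta$ at $T_0$. Moreover $\deg\hat u(t)=0$ for $T_0\le t\le2T$, and $\norm{\hat u(t)-v(t)}\le\eta$ for $t\le 2T$.
\end{lem}

\begin{proof}
Consider any sequence of data with $\varepsilon\to0$. Suppose first that $\hat u$ is smooth on $[0,\varepsilon]$. Then $\hat u(t)\to v_0$ in $L^2$, uniformly for $t\le\varepsilon$, and Lemma \ref{lsc} gives $\int_0^\varepsilon\norm{\partial_t\hat u}_g^2\to0$. Put $\delta=\sqrt\varepsilon$. At some time $t\le\varepsilon$ we have $\delta\norm{\tau(\hat u(t))}_g\to0$. At this time we also have $\norm{\hat u(t)-v_0}=o(\delta)$, and the local energy identity gives $E(\hat u(t);B_{2\delta}(x_0))\ge2\pi-o(1)$.

Rescale by $\delta$ about $x_0$. We obtain maps with bounded energy and with tension fields tending to zero in $L^2$. They converge weakly to the constant $v_0(x_0)$, but not strongly. The theorem of Qing and Tian \cite{QT} says that for such a sequence the limit and the bubbles have connected image. So a nonconstant bubble $\omega$ passes through $v_0(x_0)$. By Lemma \ref{lsc} the density $(w-1)\abs{d\hat u}^2$ does not concentrate, so $(w-1)\abs{d\omega}^2=0$. This forces $h(\omega)\le1/8$, contrary to (V1).

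Hence the first singular time satisfies $T_0\le\varepsilon$. At $T_0$ the energy drops by at least a constant depending only on $N$. Since $\hat u(T_0)\to v_0$ in $L^2$, Lemma \ref{lsc} shows that $\deg\hat u(T_0)\ne1$. Applying the same lemma as $t\uparrow T_0$, we see that the drop is at least $2\pi$. Thus $E(\hat u(T_0))\le E(v_0)+\varepsilon$, and $\hat u(T_0)\to v_0$ strongly in $W^{1,2}$. The drop is therefore $2\pi+o(1)$, and $\deg\hat u(T_0)=0$.

The existence time and the estimates of \cite{St} are uniform on compact subsets of $W^{1,2}$. With uniqueness and the energy identity, they give continuous dependence in $W^{1,2}$ for as long as the limit solution is smooth. So $\hat u(T_0+t)$ is smooth for $0<t\le2T$, and converges to $v(t)$ in $W^{1,2}$ uniformly in $t$.
\end{proof}

\section{Maps with one bubble}\label{sec:bubble}

Let $V:M\to L$ be smooth with $h(V)<1/8$. We call a sequence of smooth maps $u_j:M\to\Omega$ of degree one, with exponents $\alpha_j\downarrow1$, \emph{admissible} if
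\[
u_j\to V\ \text{in }L^2,\qquad E_{\alpha_j}(u_j)\to E(V)+2\pi,\qquad \sup_j\norm{f_j}_g<\infty .
\]
Let $\lambda_j$ be the least radius of a ball on which $u_j$ has energy $\varepsilon_0$, and let $\xi_j$ be the centre of such a ball. We omit the index $j$. Balls $B_r$ in $M$ are centred at $\xi$.

\begin{prop}\label{static}
Along a subsequence, $\lambda\to0$, $\xi\to x_*$ and $e_\alpha(u)\rightharpoonup e(V)+2\pi\delta_{x_*}$. Moreover:

(i) There are maps $u^\flat\in W^{1,2}(M,N)$ and a constant $C$ such that
\begin{equation}\label{flat1}
\norm{u-u^\flat}+\abs{E_\alpha(u)-E(u^\flat)-2\pi}\le C\lambda^{1/3}.
\end{equation}
For all $y\in W^{1,2}(M,N)$, and all $r\ge4\sqrt\lambda$ below half the injectivity radius,
\begin{equation}\label{flat2}
E(y)\ge E(u^\flat)-\norm f_{L^2(M\setminus B_r)}\norm{y-u^\flat}-C\norm{y-u^\flat}^2-Cr^{1/3}.
\end{equation}

(ii) Suppose that $\Psi(V)(x_*)\ne0$, and let $r_0>0$. Then for large $j$ there is $\rho\in[\lambda,r_0]$ with $\norm f_{L^2(B_\rho)}>\rho^{1/96}$.
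\end{prop}

The proof occupies this section. We pass to subsequences freely, and constants may depend on the sequence but not on $j$. Geodesic balls and coordinate discs are comparable, and we do not distinguish them.

\subsection{The bubble}
If $\lambda$ stayed positive, \eqref{eps} would give strong convergence in $W^{1,2}$, although $\deg u\ne\deg V$. So $\lambda\to0$. Normalize the coordinates by $\sigma(x_*)=1$. By \eqref{eps}, the maps $\tilde u(z)=u(\xi+\lambda z)$ converge to a nonconstant map $\omega$, weakly in $W^{2,2}_{loc}$ and hence locally uniformly and in $W^{1,p}_{loc}$ for $p<\infty$.

By Lemma \ref{lsc}, $\omega$ is holomorphic and $h(\omega)\le1/8$. Its energy is at most $2\pi$, so it parametrizes a line $\ell$ with degree one. It carries all the excess energy. This proves the convergence of the measures, and \eqref{eps} shows that $u\to V$ uniformly away from $x_*$. Put $q=\omega(\infty)$.

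On $\ell$ the function $h$ comes from a Hermitian form of rank at most one. So $\ell$ meets $\{h=1/8\}$ in at most one point, which we call $y_*$ when it exists. Since $\abs{du}\ge c/\lambda$ on a set of area $c\lambda^2$, and $E_\alpha(u)-E(u)\to0$, we also have
\begin{equation}\label{alog}
(\alpha-1)\log(1/\lambda)\to0 .
\end{equation}

\subsection{There is no neck}
Choose $R_j\to\infty$ and $\delta_j\to0$ so slowly that $\tilde u-\omega\to0$ uniformly on $\{\abs z\le R_j\}$, that $u-V\to0$ uniformly outside $B_{\delta_j}$, and that the energy in $B_{e^{10}\delta_j}\setminus B_{e^{-10}R_j\lambda}$ tends to zero.

\begin{lem}\label{neck}
We have $q=V(x_*)$, and $u-q\to0$ uniformly on $B_{\delta_j}\setminus B_{R_j\lambda}$.
\end{lem}

\begin{proof}
Write $x=\xi+e^{s+i\theta}$, $s_0=\log(R_j\lambda)$ and $s_1=\log\delta_j$. Derivatives and norms on the neck are taken in $(s,\theta)$. Put
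\[
m(s)=\norm{\nabla u}_{L^2([s-2,s+2]\times S^1)}+e^{s/2},
\]
so that $\sup m\to0$. By \eqref{eps} and the trace theorem, $\nabla u$ is $O(m(s))$ in $L^2(\{s\}\times S^1)$. By \eqref{eps}, \eqref{tau} and \eqref{loga},
\begin{equation}\label{lap}
\norm{\Delta u}_{L^2([s-1,s+1]\times S^1)}=o(1)m(s).
\end{equation}
Let $\bar u(s)$ be the mean of $u$ over the circle, and let $\Gamma(s)$ be its projection to $N$. Then $\abs{u-\Gamma}\le Cm$ and $\abs{\Gamma'-\bar u'}=o(1)m$.

\emph{Step 1.} Uniformly for $s\in[s_0,s_1]$,
\begin{equation}\label{length}
\int_{s_0}^sm\le C\int_{s_0}^s\abs{\Gamma'}+o(1).
\end{equation}
Indeed, the Green's function of the cylinder decays exponentially on functions of mean zero. So \eqref{lap} bounds the $L^2$ norm of $\nabla(u-\bar u)$ on $[s-2,s+2]\times S^1$ by
\[
o(1)\Big(\int_{s_0-5}^{s_1+5}e^{-\abs{s-s'}/2}m(s')\,ds'+e^{-(s-s_0)}+e^{-(s_1-s)}\Big).
\]
The $L^2$ norm of $\bar u'$ on $[s-2,s+2]$ is bounded by the $L^1$ norms of $\bar u'$ and $\bar u''$ there, and $\bar u''$ is controlled by \eqref{lap}. Integrate these bounds in $s$ and absorb the terms $o(1)\int m$. The contributions from outside the interval are $O(\sup m)$, and $\int e^{s/2}\to0$. This gives \eqref{length}.

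\emph{Step 2.} Let $X$ be a Killing field of $g_0$. By \eqref{tau},
\[
\operatorname{div}\big(aw\langle\nabla u,X\rangle\big)=\sigma^2aw\langle f,X\rangle+\tfrac12aw'\,dh(X)\abs{\nabla u}^2
\]
in the coordinate $x$. Integrate over $B_{e^s}$. As $a$ is bounded in $L^8(M)$, the first term on the right contributes $O(e^{3s/4})=o(1)m$. By \eqref{alog}, $a\to1$ in $L^2(\{s\}\times S^1)$ uniformly in $s$. Therefore
\begin{equation}\label{flux}
4\pi w(\Gamma)\langle\Gamma',X(\Gamma)\rangle=\int_{B_{e^s}}aw'\,dh(X)\abs{\nabla u}^2\,dx+o(1)m(s).
\end{equation}
On $B_{R_j\lambda}$ the integrand is supported where $u$ is within $o(1)$ of $y_*$. It vanishes there if $y_*$ does not exist.

\emph{Step 3.} Suppose that $h(q)=1/8$, so that $q=y_*$. Let $\mathcal C$ be the arc of the gradient line of $h$ from $q$ to $\partial\Omega$. It lies on the orbit of a rotation, so some Killing field $X_1$ is a positive multiple of $\grad h$ along $\mathcal C$. Consider the maximal initial interval on which $\Gamma$ stays in a small fixed neighbourhood of $\mathcal C$, where $dh(X_1)>0$.

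The Killing fields of $U(2)\times U(1)$ preserve $h$ and span the tangent spaces of its level sets. By \eqref{flux}, the component of $\Gamma'$ tangent to these level sets is $o(1)m$. Taking $X=X_1$, for which the integral in \eqref{flux} is nonnegative, we then get $h(\Gamma)'\ge-o(1)m$. Thus
\[
\abs{\Gamma'}\le C\,h(\Gamma)'+o(1)m,
\]
and \eqref{length} gives $\int m\le C$. It follows that the tangential displacement of $\Gamma$ and the total decrease of $h(\Gamma)$ are $o(1)$. Since $u$ takes values in $\Omega$, the curve $\Gamma$ remains within $o(1)$ of $\mathcal C$, and the interval is all of $[s_0,s_1]$. This is impossible, because $\Gamma(s_1)\to V(x_*)$ and $h(V)<1/8$.

\emph{Step 4.} Hence $h(q)<1/8$. For small $\eta>0$, consider the maximal initial interval on which $\abs{\Gamma-q}\le\eta$. On this interval only $B_{R_j\lambda}$ contributes to the integral in \eqref{flux}. Put $W_0=\int_{B_{R_j\lambda}}aw'\abs{\nabla u}^2$.

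If $y_*$ exists, then $\grad h(y_*)$ is nonzero and normal to $\ell$. Rotations about $q$ move $y_*\neq q$ in every direction normal to $\ell$. So there is a Killing field with $X(q)=0$ and $dh(X)(y_*)>0$. For this field \eqref{flux} gives $W_0\le(C\eta+o(1))m(s)$. The same bound is trivial if $y_*$ does not exist.

Now \eqref{flux}, applied to all Killing fields, gives $\abs{\Gamma'}\le(C\eta+o(1))m$, with $C$ independent of $\eta$. For small $\eta$, \eqref{length} yields $\int m=o(1)$. Thus the interval is $[s_0,s_1]$ and the length of $\Gamma$ tends to zero.
\end{proof}

We can therefore fix $R_0$ such that $h(u)<1/8$ outside $B_{R_0\lambda}$ for large $j$.

\subsection{The balancing condition}
Put
\[
W=\int_M w'\abs{du}^2,\qquad \beta=\alpha-1+W .
\]
Since $\sup h(u)\le 1/8+o(1)$, we have $\beta\to0$.

Fix a small disc $D$ about $x_*$ and $\chi\in C_c^\infty(D)$ with $\chi=1$ near $x_*$. By \eqref{dpsi} and \eqref{tau},
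\[
\partial(\chi\Psi)=S_1+S_2+S_3+[\chi\Psi,\Psi^*].
\]
Here $S_1$ comes from the term containing $\log a$, $S_2$ comes from the term containing $w'$, and $S_3=\frac14\chi\sigma^2fu+(\partial\chi)\Psi$ is bounded in $L^2$. We rescale by $\tilde S(z)=\lambda^2S(\xi+\lambda z)$ and $\tilde\Psi(z)=\lambda\Psi(\xi+\lambda z)$.

By \eqref{eps}, the quantity $\norm{\nabla^2u}_{L^2}+\norm{\nabla u}_{L^4}^2$ is at most $C/r$ on $B_{2r}\setminus B_r$ for $r\ge\lambda$, and at most $C/\lambda$ on $B_\lambda$. Summing \eqref{loga} over dyadic annuli gives
\begin{equation}\label{S1}
\Vert\tilde S_1\Vert_{L^{6/5}}\le C(\alpha-1),\qquad \norm{S_1}_{L^1}\le C(\alpha-1)\log(1/\lambda).
\end{equation}
The function $\tilde S_2$ is supported in $\{\abs z\le R_0\}$. It is $O(W)$ in $L^1$ and bounded in $L^3$, so it is $O(W^{3/4})$ in $L^{6/5}$.

Let $\mathcal T$ be convolution with $1/(\pi\bar z)$, which inverts $\partial$. It maps $L^{6/5}$ to $L^3$ and $L^{3/2}$ to $L^6$. By Lemma \ref{lsc} we may choose $D$ so small that the operator $Y\mapsto\mathcal T[Y,1_D\Psi^*]$ has norm at most $1/2$ on $L^3$ and on $L^6$. Apply the Neumann series separately to $S_1+S_2$ and to $S_3$. We obtain
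\begin{equation}\label{split}
\chi\Psi=\Psi'+\Psi'',\qquad \Vert\tilde\Psi'\Vert_{L^3}\le C\beta^{3/4},\qquad \norm{\Psi''}_{L^6}\le C .
\end{equation}
Away from $x_*$, $\Psi$ is bounded in $L^6$ by \eqref{eps}. So $[\chi\Psi,\Psi^*]=Q'+Q''$, where both terms are supported in $D$, $\abs{Q'}\le C\abs{\Psi'}^2$, and $Q''$ is bounded in $L^3$. Hence
\begin{equation}\label{rep}
\chi\Psi=\mathcal T(S_1+S_2+Q')+H,\qquad H=\mathcal T(S_3+Q''),
\end{equation}
and $H$ is bounded in $L^8(D)$. Using the $L^{6/5}$ bound for $\tilde S_1$, the $L^1$ bound for $\tilde S_2$, and the $L^{3/2}$ bound $C\beta^{3/2}$ for $\tilde Q'$, we find for $R\ge R_0$
\begin{equation}\label{tail}
\avg_{\abs z\le2R}\big|\mathcal T(\tilde S_1+\tilde S_2+\tilde Q')\big|\le C\beta R^{-1/3},
\end{equation}
where $\avg$ denotes the mean value.

The next lemma is where the shape of the target is used. Let $e_1$ be the first basis vector of $\mathbb C^3$.

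\begin{lem}\label{balance}
There are constants $R$ and $C$ such that, for large $j$,
\[
\beta\le C\lambda\Big(\avg_{B_{2R\lambda}}\abs{e_1^*H}+\norm f_{L^2(B_{2R\lambda})}+\lambda^{1/3}\Big).
\]
In particular $\beta\le C\lambda^{3/4}$.
\end{lem}

\begin{proof}
The $(1,1)$ entry of \eqref{dpsi} reads
\begin{equation}\label{entry}
8\operatorname{Re}\partial\Psi_{11}=dk(\tau_0)+O(\abs\Psi^2).
\end{equation}
Rescale this identity and test it with a cut-off function $\zeta_R(z)$, which equals one for $\abs z\le R$ and vanishes for $\abs z\ge2R$. Here $R\ge R_0$.

We have $q=V(x_*)\in L$. Also $\ell\ne L$, because $L$ contains a point with $h=1$. Write $\omega(z)=[(z-z_0)Z+\varkappa Z']$, with $Z,Z'$ orthonormal, $q=[Z]$ and $\varkappa>0$. Then
\[
\abs{\nabla\omega}^2=\frac{4\varkappa^2}{(\varkappa^2+\abs{z-z_0}^2)^2},\qquad k(\omega)=\frac{\varkappa^2\abs{Z'_1}^2}{\varkappa^2+\abs{z-z_0}^2},\qquad Z_1'\ne0 .
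\]

\emph{The left side.} We have $\Psi_{11}=(e_1^*\Psi)(ue_1)$ and $\abs{ue_1}^2=k(u)$. On the support of $\nabla\zeta_R$ we have $k(\tilde u)\le CR^{-2}$ for large $j$. After an integration by parts, \eqref{rep} and \eqref{tail} bound the absolute value of the left side by
\[
C\beta R^{-1/3}+C\lambda\avg_{B_{2R\lambda}}\abs{e_1^*H}.
\]

\emph{The small terms.} By \eqref{split}, the quadratic term contributes at most $C_R(\beta^{3/2}+\lambda^{4/3})$. The term $f$ in \eqref{tau} contributes at most $C_R\lambda\norm f_{L^2(B_{2R\lambda})}$.

\emph{The term with $\log a$.} After division by $\alpha-1$, this term is linear in $\nabla^2\tilde u$, up to terms that tend to zero. Its coefficients are bounded and converge almost everywhere, since $\nabla\omega$ does not vanish. It therefore contributes
\[
(\alpha-1)\Big(-\int\zeta_R\,\nabla\log\abs{\nabla\omega}^2\cdot\nabla k(\omega)+o(1)\Big)\le-c(\alpha-1).
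\]
The inequality holds because $\abs{\nabla\omega}$ and $k(\omega)$ are both strictly decreasing functions of $\abs{z-z_0}$. The constant $c>0$ is independent of $R$.

\emph{The term with $w'$.} By \eqref{hk} and an integration by parts, this term contributes
\[
-\int\frac{w'}{w}\,hk\abs{\nabla u}^2+\int\log w\ \Delta k(u).
\]
Both integrands are supported in $B_{R_0\lambda}$, where $u$ is within $o(1)$ of $y_*$. Since $\ell\cap L=\{q\}$ and $y_*\ne q$, we have $k(y_*)>0$. So the first term is at most $-cW$. By convexity, $\log w\le(h-\frac18)w'=o(1)w'$. Also $\abs{\Delta k(u)}\le C(\abs{\nabla u}^2+\abs{\tau_0})$. So the second term is $o(1)(\beta+\lambda\norm f_{L^2(B_{R_0\lambda})})$.

The two main terms have the same sign, and their sum is at most $-c\beta$. Fix $R$ so large that $CR^{-1/3}<c/2$. The first assertion follows. The second follows from the $L^8$ bound for $H$.
\end{proof}

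By \eqref{split}, $\norm{\Psi'}_{L^3}\le C\lambda^{-1/3}\beta^{3/4}\to0$. In particular
\begin{equation}\label{L3}
\norm\Psi_{L^3(M)}\le C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{static}(ii)]
Suppose that $\norm f_{L^2(B_\rho)}\le\rho^{1/96}$ for all $\rho\in[\lambda,r_0]$, along a subsequence. Then $S_3+Q''$ satisfies the same bound up to a constant factor. Put $b=\Psi(V)(x_*)$. We claim that
\begin{equation}\label{Hb}
H(\xi+\lambda\,\cdot)\to b\qquad\text{in }L^1_{loc}(\mathbb C).
\end{equation}
Fix a small $r$, and write $H=H_1+H_2$, where $H_1$ is the potential of the part of the source in $B_r$. Summing over dyadic annuli gives $\avg_{B_\rho}\abs{H_1}\le Cr^{1/96}$ for $\lambda\le\rho\le r$. The functions $H_2$ are antiholomorphic in $B_r$ and bounded in $L^2(B_r)$, so they are equicontinuous near $x_*$. Since $S_1+S_2+Q'\to0$ in $L^1$, \eqref{rep} and Lemma \ref{lsc} show that $H\to\Psi(V)$ in $L^1$ near $x_*$. Averaging over small fixed discs, we get $\limsup\abs{H_2(\xi)-b}\le Cr^{1/96}$. Letting $r\to0$ proves \eqref{Hb}.

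Because $V$ takes values in $L$, its first row vanishes, and so $e_1^*b=0$. Lemma \ref{balance} now gives $\beta=o(\lambda)$. By \eqref{rep}, \eqref{tail} and \eqref{Hb}, we have $\Psi(\xi+\lambda\,\cdot)\to b$ in $L^1_{loc}$. The identity $\Psi=\Psi u$ passes to the limit and gives $b=b\,\omega(z)$ for all $z$. But $b=bq$ and $q\,\omega(z_0)=0$. Hence $b=0$, a contradiction.
\end{proof}

\subsection{Removing the bubble}

\begin{proof}[Proof of Proposition \ref{static}(i)]
By Lemma \ref{neck}, for a small fixed $\delta$ and a large fixed $R$, the map $u$ sends $B_\delta\setminus B_{R\lambda}$ into a fixed holomorphic chart about $q$. In this chart $\abs{\bar\partial u}\le C\abs\Psi$. By \eqref{L3} and the Cauchy transform, $u$ is the sum of a function bounded in $W^{1,3}$ and a bounded holomorphic function on the annulus. Away from the ends of the annulus, the derivative of the latter is at most $C(1+\lambda\abs{x-\xi}^{-2})$. Hence $du$ is bounded in $L^3(M\setminus B_{\sqrt\lambda})$.

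In the chart, interpolate on $B_{2\sqrt\lambda}\setminus B_{\sqrt\lambda}$ between $u$ and its mean over this annulus, and extend by that constant to $B_{\sqrt\lambda}$. The resulting maps $u^\flat$ are bounded in $W^{1,3}$ by the Poincar\'e inequality. They converge uniformly to $V$, so they have degree zero and satisfy $h(u^\flat)<1/8$. Clearly $\norm{u-u^\flat}\le C\sqrt\lambda$. By \eqref{bog},
\begin{align*}
E_\alpha(u)-2\pi-E(u^\flat)={}&\int(e_\alpha-e)(u)+\frac12\int(w-1)\abs{du}^2\\
&+4\int_{B_{2\sqrt\lambda}}\big(\abs{\Psi(u)}^2-\abs{\Psi(u^\flat)}^2\big).
\end{align*}
The last term is $O(\lambda^{1/3})$ by the $L^3$ bounds, and the second is $O(W)$. The dyadic estimates preceding \eqref{S1} bound the first by
\[
C(\alpha-1)\int(1+\abs{du}^2)^{9/8}\le C(\alpha-1)\lambda^{-1/4}.
\]
Since $\beta\le C\lambda^{3/4}$, this proves \eqref{flat1}.

For \eqref{flat2}, put $\phi=y-u^\flat$. Since $g\ge g_0$, with equality along $u^\flat$,
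\[
E(y)\ge E(u^\flat)+\int\langle du^\flat,d\phi\rangle+\tfrac12\norm{d\phi}^2 .
\]
Let $\zeta$ be a cut-off function which vanishes on $B_r$ and equals one outside $B_{2r}$. As $\phi$ is bounded in $L^\infty$ and $du^\flat$ is bounded in $L^3$,
\[
\int\langle du^\flat,d\phi\rangle=-\int\zeta\langle\Delta_Mu,\phi\rangle+O\big(r^{1/3}(1+\norm{d\phi})\big).
\]
On the support of $\zeta$, the tangential part of $\Delta_Mu$ is $f-du(\nabla\log a)$. The last term is $O((\alpha-1)\log(1/\lambda))=O(r^{1/3})$ in $L^1$, as in \eqref{S1}. The normal part of $\Delta_Mu$ is $O(\abs{du}^2)$, and the normal part of the chord $\phi$ is $O(\abs\phi^2)$. Their product has integral at most
\[
C\Vert du^\flat\Vert_{L^3}^2\norm\phi_{L^6}^2\le\tfrac14\norm{d\phi}^2+C\norm\phi^2 .
\]
Absorbing the terms in $d\phi$ gives \eqref{flat2}.
\end{proof}

\section{The limit of the $\alpha$-flow}\label{sec:limit}

Along the $\alpha$-flow we have $f=\partial_tu$ and, for every $\zeta\in C^\infty(M)$,
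\begin{equation}\label{local}
\frac d{dt}\int\zeta\,e_\alpha(u)=-\int\zeta a\abs{\partial_tu}_g^2-\int a\langle\partial_tu,du(\nabla\zeta)\rangle_g .
\end{equation}
Note also that $a\ge1$ and $a\abs{du}_g^2\le2\alpha e_\alpha(u)$.

\begin{prop}\label{escape}
There are $c_0,\varepsilon>0$ such that every $u_0\in\mathcal U_\varepsilon$ satisfies
\[
\liminf_{\alpha\to1}\ \max_{0\le t\le T}\norm{u_\alpha(t)-v(t)}\ge c_0 .
\]
\end{prop}

\begin{proof}
Otherwise there are $\alpha_j\downarrow1$ and $\alpha_j$-flows $u_j$ with $u_j(0)\in\mathcal U_{1/j}$ such that
\[
E_{\alpha_j}(u_j(0))-E(u_j(0))\to0,\qquad u_j\to v\ \text{ in }C^0([0,T];L^2).
\]

\emph{Step 1. Slow times.} By \eqref{local} and the weak lower semicontinuity of $\iint\abs{\partial_tu}_g^2$, we have $\limsup E_{\alpha_j}(u_j(t))\le E(v(t))+2\pi$. Lemma \ref{lsc} gives the opposite inequality. The functions involved are monotone in $t$, so
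\begin{equation}\label{energy}
E_{\alpha_j}(u_j(t))\to E(v(t))+2\pi\qquad\text{uniformly on }[0,T].
\end{equation}
Put $F(t)=\norm{\partial_tu_j(t)}_g$. Then $\int_s^tF^2\le K_0^2(t-s)+o(1)$. So every subinterval of $[0,T]$ of a given length contains a time with $F\le K_0+1$, once $j$ is large. By \eqref{local} and (V3), we also have
\begin{equation}\label{where}
\int\zeta_0\,e_{\alpha_j}(u_j(t))\ge2\pi-1-o(1)\qquad\text{for }t\le T .
\end{equation}

Set $K=K_0+2$, and call $t\in[T/2,T]$ \emph{slow} if $F(t)\le K$. If $t_j\to t_*$ are slow times, then $u_j(t_j)$ is admissible with $V=v(t_*)$, by (V1) and \eqref{energy}. By \eqref{where} and (V2), the point $x_*$ lies in $\operatorname{supp}\zeta_0$, and so $\Psi(V)(x_*)\ne0$. This holds for every sequence of slow times. Consequently, for large $j$, both conclusions of Proposition \ref{static} hold at all slow times, with a single constant $C$. This constant does not depend on $r_0$, which we shall choose at the end.

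For each slow $t$ take $\rho(t)$ as in Proposition \ref{static}(ii), and put $\mu(t)=\rho(t)^{1/6}\le r_0^{1/6}$. With $r=4\sqrt{\rho(t)}$ and $\kappa=1/(4K)$,
\[
\norm{\partial_tu_j(t)}_{L^2(M\setminus B_r)}\le\big(F(t)^2-\mu(t)^{1/8}\big)^{1/2}\le G(t):=F(t)-2\kappa\mu(t)^{1/8}.
\]
For slow times $s<t$, apply \eqref{flat2} at time $s$ with $y=u_j(t)^\flat$, and apply \eqref{flat1} at both times. Since $\norm{u_j(t)-u_j(s)}\le\int_s^tF$, we obtain
\begin{equation}\label{key}
\begin{split}
\int_s^tF^2&\le E_{\alpha_j}(u_j(s))-E_{\alpha_j}(u_j(t))\\
&\le G(s)\int_s^tF+C\Big(\int_s^tF\Big)^2+C\mu(s)+C\mu(t).
\end{split}
\end{equation}

\emph{Step 2. Choice of a starting time.} Fix a large $j$. Take $t_0\in[T/2,5T/8]$ with $F(t_0)\le K-1$, and put $\Lambda=8K/T$. On the slow times $t\ge t_0$ consider
\[
\Phi(t)=F(t)-\kappa\mu(t)^{1/8}+\Lambda(t-t_0).
\]
As $u_j$ is smooth, $\inf\mu>0$. So there is a slow time $s\ge t_0$ with
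\[
\Phi(s)\le\Phi(t_0)\qquad\text{and}\qquad\Phi(s)\le\inf\Phi+\tfrac\kappa2\mu(s)^{1/8}.
\]
Since $G\ge0$, the first inequality gives $s\le3T/4$ and $G(s)\le K-1$. For $t\geq s$ define the continuous function
\[
p(t)=F(t)-G(s)+\Lambda(t-s).
\]
The second inequality gives
\begin{equation}\label{p}
p(t)\ge\tfrac\kappa2\big(\mu(s)^{1/8}+\mu(t)^{1/8}\big)\ \text{ if $t$ is slow},\qquad p(t)\ge1\ \text{ otherwise}.
\end{equation}

\emph{Step 3. A differential inequality.} Let $Y(l)=\int_s^{s+l}p^2$. On $[s,s+l]$ we have
\[
F(F-G(s))=(F-G(s))^2+G(s)(F-G(s))\ge\tfrac12p^2-Cl .
\]
Also $(\int_s^{s+l}F)^2\le2K^2l^2+2lY(l)$. Hence \eqref{key} gives constants $l_0\in(0,T/4]$ and $C_1$ such that
\begin{equation}\label{Y1}
Y(l)\le C_1\big(l^2+\mu(s)+\mu(s+l)\big)\qquad\text{if $l\le l_0$ and $s+l$ is slow}.
\end{equation}
The function $Y$ is bounded uniformly in $j$, and $Y'(l)=p(s+l)^2$. Combining \eqref{p} and \eqref{Y1}, we find $C_2\ge C_1$ with
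\[
Y(l)\le C_2\big(l^2+Y'(l)^4\big)\qquad\text{for all }l\in[0,l_0].
\]
These constants are independent of $j$ and $r_0$.

Since $Y'(0)>0$, we have $Y>2C_2l^2$ for small $l>0$. As long as this holds, $Y'\ge(Y/2C_2)^{1/4}$, and therefore $Y\ge c_1l^{4/3}$ with $c_1=c_1(C_2)>0$. Choose $l_1\le l_0$ with $c_1l_1^{4/3}\ge4C_2l_1^2$. By continuity, both lower bounds for $Y$ hold on $(0,l_1]$.

For large $j$, Step 1 provides $l\in[l_1/2,l_1]$ such that $s+l$ is slow. Then \eqref{Y1} yields
\[
\tfrac12c_1(l_1/2)^{4/3}\le Y(l)-C_1l^2\le2C_1r_0^{1/6}.
\]
This is false if $r_0$ was chosen small enough.
\end{proof}

To identify how the limit leaves Struwe's solution, we use Rupflin's uniqueness theorem \cite{Ru}. It provides $\varepsilon_1>0$ with the following property. If a weak solution $u\in W^{1,2}(M\times[t',t''],N)$ satisfies
\[
\limsup_{s\downarrow t}E(u(s))<E(u(t))+\varepsilon_1\qquad\text{for every }t\in[t',t''),
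\]
then $u$ is Struwe's solution with initial value $u(t')$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\min\{c_0/2,\varepsilon_1/4,1\}$ and $c=c_0/2$. Take $\mathcal U=\mathcal U_\varepsilon$, with $\varepsilon<T$ so small that Lemma \ref{struwe} and Proposition \ref{escape} apply. They give (i) and (ii).

For (iii), let $u$ be a limit of $u_\alpha$. By the energy bound the convergence holds in $C^0([0,2T];L^2)$. Let $t_1$ be the largest time such that $u=\hat u$ on $[0,t_1]$. Then $t_1\ge T_0$ by \cite[Theorem 1.3]{HY}, and $t_1<T$ by (ii). Put $E_1=E(\hat u(t_1))$ and $d(t)=\deg u(t)$. Lemmas \ref{lsc} and \ref{struwe} give, for $t\ge t_1$,
\[
E(u(t))+2\pi\abs{1-d(t)}\le E(u_0)-\int_0^{t_1}\norm{\partial_t\hat u}_g^2\le E_1+2\pi+\eta .
\]
Since $d(t_1)=0$, Lemma \ref{lsc} also gives
\[
E(u(t))\ge E_1+2\pi\abs{d(t)}-\eta
\]
on some interval $[t_1,t_1+\delta]$ with $\delta<T$. On this interval we therefore have
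\[
d(t)\in\{0,1\},\qquad\abs{E(u(t))-E_1-2\pi d(t)}\le\eta .
\]

If $d$ vanished on $(t_1,t_1+\delta)$, Rupflin's theorem would give $u=\hat u$ beyond $t_1$. So $d(t_2)=1$ for some $t_2\in(t_1,t_1+\delta)$. For $t\geq t_2$ close to $t_2$, the upper bound above and lower semicontinuity give
\[
-\eta\le E(u(t))-E(u(t_2))\le2\eta .
\]
By Rupflin's theorem again, $u$ coincides for a short time with Struwe's solution starting from $u(t_2)$. That solution is continuous in $W^{1,2}$ and smooth on some interval $(t_2,t_3)\subset(T_0,2T)$. On this interval $u(t)$ has degree one, and so it is homotopic to $u_0$.
\end{proof}

\end{document}
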